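\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal B}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\hm}{h_{\min}}

\begin{document}

\title[Hidden Positivity without Eigenvectors]
{Hidden Positivity without Eigenvectors: A Short Proof of the
Falk--Nussbaum Bounds for Hausdorff Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K55, 37C30; Secondary 65J10}
\keywords{Hausdorff dimension, transfer operators, collocation,
continued fractions}

\begin{abstract}
In \cite{FN}, Falk and Nussbaum approximated the Perron-Frobenius operator of
an iterated function system by collocation with piecewise polynomials of
degree $r$ on a mesh of size $h$. They proved that the spectral radius of the
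resulting matrix has relative error at most $Hh^r$, with $H$ explicit, and so
obtained rigorous bounds for Hausdorff dimensions. We give a short proof of
this theorem which uses no eigenvector of either the operator or the matrix.
Although the matrix has negative entries, all of its powers respect
componentwise bounds up to one fixed factor. A telescoping argument then
compares these powers with the powers of the operator. Apart from the spectral
radius formula, only three classical inequalities from polynomial
approximation are needed. The proof removes several hypotheses and also gives
an error bound of order $h^{r+1}$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the error analysis of a high order method for computing
the Hausdorff dimension of the invariant set of an iterated function system.
Let $S=[a,b]$, let $\B$ be a finite set, and for $\beta\in\B$ let
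$\theta_\beta:S\to S$ and $g_\beta:S\to(0,\infty)$ be continuous. For
$s\ge0$, the associated {\it Perron-Frobenius operator} on $C(S)$ is
\begin{equation}
\label{Ls}
(L_sf)(x)=\sum_{\beta\in\B}g_\beta(x)^s f(\theta_\beta(x)).
\end{equation}
We denote spectral radius by $R$ and put $\lambda_s=R(L_s)$. The principal
example is $\theta_\beta(x)=1/(x+\beta)$ and $g_\beta=|\theta_\beta'|$, with
$\B\subset\N$. In that case $\lambda_s$ decreases strictly with $s$, and the
solution $s_*$ of $\lambda_s=1$ is the Hausdorff dimension of the set of
continued fractions with all digits in $\B$; see \cite{MU} and \cite{FN1}.

In \cite{FN1}, Falk and Nussbaum approximated $L_s$ by piecewise linear
collocation, which leads to nonnegative matrices. In \cite{FN}, they
approximated an iterate $L_s^\nu$ by collocation with piecewise polynomials of
degree $r$. The resulting matrix $\bL_{s,\nu}$ has entries of both signs.
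Their main theorem (Theorems 8.6 and 8.7 of \cite{FN}, in the numbering of the
arXiv version) gives explicit conditions under which $\bL_{s,\nu}$ maps a cone
$K_M$ of vectors with Lipschitz logarithm into a smaller cone $K_{M'}$, a
property they call {\it hidden positivity}, and under which
\begin{equation}
\label{FNbound}
\lambda_s^\nu(1-Hh^r)\le R(\bL_{s,\nu})\le\lambda_s^\nu(1+Hh^r).
\end{equation}
Here $h$ is the mesh size and $H$ is an explicit constant.

The proof in \cite{FN} goes through eigenvectors. The spectral theory of $L_s$
on $C^m(S)$ supplies a smooth positive eigenfunction $v_s$, together with the
convergence needed to bound its derivatives. The Birkhoff-Hopf theorem
supplies a dominant eigenvector of $\bL_{s,\nu}$. The vectors
$\bL_{s,\nu}v_s$ and $v_s$ are then compared in the partial ordering induced
by $K_M$. This comparison depends on the spacing of the collocation points and
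involves two auxiliary cones, whose parameters are controlled by a further
series of lemmas.

Brown \cite{Brown} has since adapted this approach to B-spline
quasi-interpolation. For that scheme he obtains order $r+1$ with splines of
degree $r$, again using the eigenfunction and hidden positivity. For analytic
maps, Bandtlow and Slipantschuk \cite{BS} analyze interpolation by a single
polynomial of high degree, and Pollicott and Vytnova \cite{PV} bound
$\lambda_s$ a posteriori by applying $L_s$ to a computed test function. These
results concern other schemes and do not give \eqref{FNbound}.

Our aim is to prove the theorem of \cite{FN} by comparing powers in place of
eigenvectors. Write $\bL=\bL_{s,\nu}$. The key fact (Lemma~\ref{lem:compare})
is that for a slowly varying positive vector $f$ and an {\it arbitrary} vector
$F$,
\begin{equation}
\label{key}
|F|\le f\quad\Longrightarrow\quad |\bL^nF|\le\tau^{-1}\bL^nf
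\quad\text{for all } n\ge0,
\end{equation}
where the inequalities are componentwise and $\tau$ does not depend on $n$.
The reason is that a positive vector stays positive under all powers of $\bL$
as soon as its relative oscillation on each mesh interval is small, however
rough it is inside the interval. By \eqref{key}, replacing one factor
$L_s^\nu$ of $(L_s^\nu)^nf$ by $\bL$ causes a relative change of at most
$\tau^{-1}$ times the relative interpolation error. We replace all $n$
factors, one at a time, and take $n$th roots.

In this way the spectral theory of $L_s$, the Birkhoff-Hopf theorem, the
spacing estimates, and the auxiliary cones all become unnecessary. The result,
Theorem~\ref{thm:main}, gives the cone inclusion and \eqref{FNbound} with the
same constant $H$, under a subset of the hypotheses of \cite{FN}. Optimizing
one parameter also replaces $h^r$ by $h^{r+1}$.

Several ingredients are borrowed. The cone $K_M$, and the idea of proving its
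invariance by combining Markov's inequality with a bound for the Lebesgue
constant, are due to Falk and Nussbaum; Lemma~\ref{lem:step} is a shortened
and sharpened form of their argument. The derivative computation in
Section~\ref{sec:cf} is also theirs, but we stop before their passage to the
limit. The telescoping is a multiplicative form of the familiar proof that
stability and consistency imply convergence \cite{LR}.

The paper is arranged as follows. Section~\ref{sec:notation} describes the
scheme and states the classical results we use. We prove \eqref{key} in
Section~\ref{sec:positivity} and deduce an error estimate for general systems
in Section~\ref{sec:estimate}. The constants for continued fractions are found
in Section~\ref{sec:cf}, and the main theorem is stated and proved in
Section~\ref{sec:main}, which ends with a numerical example.

\section{Notation and Preliminaries}
\label{sec:notation}

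Fix $s\ge0$ and positive integers $\nu$ and $r$. Iterating \eqref{Ls} gives
\begin{equation*}
L_s^\nu f=\sum_{\omega\in\B^\nu}g_\omega^s\cdot(f\circ\theta_\omega),
\end{equation*}
where, for $\omega=(\beta_1,\dots,\beta_\nu)$,
\begin{equation*}
\theta_\omega=\theta_{\beta_1}\circ\cdots\circ\theta_{\beta_\nu},\qquad
g_\omega=\prod_{j=1}^\nu
g_{\beta_j}\circ\theta_{\beta_{j+1}}\circ\cdots\circ\theta_{\beta_\nu}.
\end{equation*}
The following two hypotheses are in force throughout.

\smallskip
(H1): There are constants $c>0$ and $M_0\ge0$ such that, for all
$\omega\in\B^\nu$, the functions $\theta_\omega$ and $\ln g_\omega$ are
Lipschitz on $S$ with constants $c$ and $M_0$, respectively.

\smallskip
(H2): $\hat S\subset S$ is a finite union of disjoint compact intervals of
positive length, and each set $\theta_\omega(S)$, $\omega\in\B^\nu$, lies in
one of these intervals.

\smallskip
One may always take $\hat S=S$. Divide $\hat S$ into finitely many closed
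intervals $J$, which we call {\it cells}. Let $h$ and $\hm$ be the largest and
smallest of their lengths $|J|$, and let $\mu=h/\hm$. The {\it nodes} of $J$
are the images, under the increasing affine map of $[-1,1]$ onto $J$, of the
extended Chebyshev points
\begin{equation*}
\hat c_k=-\frac{\cos((2k+1)\alpha)}{\cos\alpha},\quad 0\le k\le r,
\qquad\text{where }\alpha=\frac{\pi}{2r+2}.
\end{equation*}
Let $T$ be the set of all nodes. For $F\in\R^T$, let $PF$ be the function on
$\hat S$ which equals $F$ on $T$ and is a polynomial of degree $\le r$ on each
cell. It is continuous, because the endpoints of each cell are nodes. The
collocation matrix $\bL=\bL_{s,\nu}:\R^T\to\R^T$ is defined by
\begin{equation}
\label{matrix}
(\bL F)(x)=\sum_{\omega\in\B^\nu}g_\omega(x)^s\,(PF)(\theta_\omega(x)),
\qquad x\in T.
\end{equation}
When $P$ or $\bL$ is applied to a function on $S$, the function is first
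restricted to $T$. Inequalities between vectors are componentwise, and
$\|\cdot\|$ is the maximum norm or the corresponding operator norm.

We use the formula $R(A)=\lim_{n\to\infty}\|A^n\|^{1/n}$ and three classical
inequalities. For a cell $J$, a polynomial $p$ of degree $\le r$, and
$f\in C^{r+1}(J)$,
\begin{align}
\label{markov}
\max_J|p'|&\le 2r^2|J|^{-1}\max_J|p|,\\
\label{lebesgue}
\max_J|p|&\le\psi\max_{J\cap T}|p|,\\
\label{remainder}
\max_J|Pf-f|&\le C_r|J|^{r+1}\max_J|f^{(r+1)}|,
\end{align}
where
\begin{equation*}
\psi=\frac2\pi\ln(r+1)+\frac34,\qquad
C_r=\frac{1}{(r+1)!\,2^r\,(2\cos\alpha)^{r+1}}.
\end{equation*}
The first is Markov's inequality \cite{Rivlin}. The second is Brutman's bound
\cite{Brutman} for the Lebesgue constant of the points $\hat c_k$. The third
is the usual remainder estimate for Lagrange interpolation, since for
$|x|\le1$,
\begin{equation*}
\prod_{k=0}^r(x-\hat c_k)
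=\frac{\cos\big((r+1)\arccos(x\cos\alpha)\big)}{2^r(\cos\alpha)^{r+1}}.
\end{equation*}

\section{Positivity of the powers of $\bL_{s,\nu}$}
\label{sec:positivity}

The goal of this section is \eqref{key}. For $M\ge0$, let $K_M$ be the cone of
nonnegative $F\in\R^T$ such that
\begin{equation*}
F(x)\le e^{M|x-y|}F(y)\quad\text{for all }x,y\in T.
\end{equation*}
Its nonzero elements are strictly positive. We shall work with the larger set
$W_M\supset K_M\setminus\{0\}$ of strictly positive $F\in\R^T$ such that
\begin{equation*}
F(x)\le e^{M|J|}F(y)\quad\text{whenever $x$ and $y$ are nodes of the same
cell $J$.}
\end{equation*}
For $0<M<2/(\psi h)$, define
\begin{equation*}
\Phi(M)=sM_0+\frac{\kappa M}{1-\psi Mh/2},\qquad\text{where }
\kappa=c\,r^2\psi .
\end{equation*}

\begin{lem}
\label{lem:step}
If $0<M<2/(\psi h)$, then $\bL(W_M)\subset K_{\Phi(M)}\setminus\{0\}$.
\end{lem}

\begin{proof}
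Let $F\in W_M$, and let $z$ be the average of the largest and smallest values
of $F$ at the nodes of a cell $J$. The ratio of these two values is at most
$e^{M|J|}$, so at the nodes of $J$,
\begin{equation*}
|F-z|\le z\tanh(M|J|/2)\le zM|J|/2 .
\end{equation*}
Applying \eqref{lebesgue} and then \eqref{markov} to $PF-z$, we find that on
$J$,
\begin{equation*}
PF\ge z(1-\psi Mh/2)>0,\qquad |(PF)'|\le z\,r^2\psi M .
\end{equation*}
Hence the continuous function $\ln PF$ has Lipschitz constant at most
$r^2\psi M/(1-\psi Mh/2)$ on every cell, and therefore on every component of
$\hat S$. By (H1) and (H2), each term $g_\omega^s\cdot(PF\circ\theta_\omega)$
of \eqref{matrix} is positive on $S$, and its logarithm has Lipschitz constant
at most $\Phi(M)$. So each term lies in $K_{\Phi(M)}\setminus\{0\}$, and so
does their sum.
\end{proof}

We call $M$ {\it admissible} if $0<M<2/(\psi h)$ and $\Phi(M)\le M$. In that
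case Lemma~\ref{lem:step} gives $\bL(W_M)\subset W_M$.

\begin{lem}
\label{lem:compare}
Let $M$ be admissible, let $0\le\sigma<M$, and put
\begin{equation}
\label{tau}
\tau=\tanh\big((M-\sigma)\hm/2\big).
\end{equation}
If $f\in K_\sigma\setminus\{0\}$, $F\in\R^T$, and $|F|\le f$, then
$f\pm\tau F\in W_M$ and
\begin{equation}
\label{compare}
|\bL^nF|\le\tau^{-1}\bL^nf\quad\text{for all }n\ge0.
\end{equation}
\end{lem}

\begin{proof}
The vectors $f\pm\tau F$ are strictly positive, and for nodes $x,y$ of a cell
$J$,
\begin{equation*}
\frac{(f\pm\tau F)(x)}{(f\pm\tau F)(y)}
\le\frac{1+\tau}{1-\tau}\,e^{\sigma|x-y|}
=e^{(M-\sigma)\hm+\sigma|x-y|}\le e^{M|J|}.
\end{equation*}
Thus $f\pm\tau F\in W_M$. It follows that $\bL^n(f\pm\tau F)\ge0$ for all $n$,
which is \eqref{compare}.
\end{proof}

\section{Comparing $R(\bL_{s,\nu})$ with $R(L_s)$}
\label{sec:estimate}

In this section we assume that a single orbit of $L_s^\nu$ has controlled
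derivatives.

\smallskip
(H3): There are a strictly positive function $f$ on $S$ and constants
$\sigma,E\ge0$ such that, for all $n\ge0$, the function $f_n=L_s^{\nu n}f$
belongs to $C^{r+1}(S)$ and satisfies
\begin{equation*}
|f_n'|\le\sigma f_n,\qquad |f_n^{(r+1)}|\le Ef_n .
\end{equation*}
As in \cite{FN}, we set
\begin{equation}
\label{G}
G=C_rE\,e^{\sigma h}.
\end{equation}

\begin{thm}
\label{thm:general}
Assume (H1)--(H3), let $M>\sigma$ be admissible, and define $\tau$ by
\eqref{tau}. Then
\begin{equation*}
|R(\bL_{s,\nu})-\lambda_s^\nu|\le\varepsilon\lambda_s^\nu,
\qquad\text{where }\varepsilon=Gh^{r+1}/\tau .
\end{equation*}
\end{thm}

\begin{proof}
By (H3), $f_k(x)\le e^{\sigma|x-y|}f_k(y)$ for all $x,y\in S$. In particular
$f_k\in K_\sigma\setminus\{0\}$, and \eqref{remainder} gives
$|Pf_k-f_k|\le Gh^{r+1}f_k$ on $\hat S$. Hence on $T$,
\begin{equation*}
|\bL f_k-f_{k+1}|
\le\sum_{\omega}g_\omega^s\cdot\big(|Pf_k-f_k|\circ\theta_\omega\big)
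\le Gh^{r+1}f_{k+1}.
\end{equation*}
By \eqref{compare}, we have for all $j,k\ge0$
\begin{equation*}
|\bL^{j+1}f_k-\bL^jf_{k+1}|\le\varepsilon\,\bL^jf_{k+1}.
\end{equation*}
So in the list of nonnegative vectors
$f_n,\ \bL f_{n-1},\ \bL^2f_{n-2},\dots,\bL^nf$, each lies between
$1-\varepsilon$ and $1+\varepsilon$ times its predecessor. Therefore
\begin{equation}
\label{powers}
\max(1-\varepsilon,0)^n f_n\le\bL^nf\le(1+\varepsilon)^nf_n\quad\text{on }T.
\end{equation}

It remains to take $n$th roots. If $\|F\|\le1$, then $|F|\le f/\min_S f$, so
\eqref{compare} gives
\begin{equation*}
\frac{\|\bL^nf\|}{\max_Sf}\le\|\bL^n\|\le\frac{\|\bL^nf\|}{\tau\min_Sf}.
\end{equation*}
Thus $\|\bL^nf\|^{1/n}\to R(\bL)$. The positive operator $L_s^\nu$ satisfies
the same inequalities with $\tau=1$, so $(\max_Sf_n)^{1/n}\to\lambda_s^\nu$.
Since $\max_Sf_n\le e^{\sigma(b-a)}\min_Sf_n$, we also have
$(\max_Tf_n)^{1/n}\to\lambda_s^\nu$. The theorem now follows from
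\eqref{powers}.
\end{proof}

\section{The constants for continued fractions}
\label{sec:cf}

From now on, $\B$ is a finite set of real numbers with least element
$\gamma\ge1$ and greatest element $\Gamma>\gamma$, and
\begin{equation*}
\theta_\beta(x)=(x+\beta)^{-1},\qquad g_\beta(x)=(x+\beta)^{-2}.
\end{equation*}
Following \cite{FN}, we take $S=[a,b]\subset(0,1)$ with
\begin{equation*}
a=-\frac\gamma2+\sqrt{\frac{\gamma^2}{4}+\frac\gamma\Gamma},\qquad
b=\frac{\Gamma a}{\gamma}.
\end{equation*}
Then $\theta_\Gamma(b)=a$ and $\theta_\gamma(a)=b$, so $\theta_\beta(S)\subset
S$ for all $\beta\in\B$. Put $\chi=a+1/b=2a+\gamma$.

\begin{lem}
\label{lem:cf}
Hypothesis (H3) holds with $f(x)=(1+bx)^{-2s}$ and
\begin{equation}
\label{sigmaE}
\sigma=\frac{2s}{\chi},\qquad E=\frac{2s(2s+1)\cdots(2s+r)}{\chi^{r+1}}.
\end{equation}
\end{lem}

\begin{proof}
The functions $\varphi_y(x)=(1+xy)^{-2s}$ satisfy the classical identity
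\begin{equation*}
g_\beta(x)^s\varphi_y(\theta_\beta(x))=(x+y+\beta)^{-2s}
=g_\beta(y)^s\varphi_{\theta_\beta(y)}(x).
\end{equation*}
Since $f=\varphi_b$, every $f_n$ is therefore a finite linear combination,
with positive coefficients, of functions $\varphi_y$ with $y\in S$. For
$x,y\in S$ and $j\ge1$,
\begin{equation*}
|\varphi_y^{(j)}(x)|=\frac{2s(2s+1)\cdots(2s+j-1)}{(x+1/y)^j}\,\varphi_y(x),
\qquad x+1/y\ge\chi .
\end{equation*}
Take $j=1$ and $j=r+1$ and sum.
\end{proof}

The representation of $f_n$ in this proof is valid on all of $[0,1]$, where
$4^{-s}\le\varphi_y\le1$. So $f_n$ has the same growth rate on $[0,1]$ as on
$S$, and $\lambda_s$ is also the spectral radius of $L_s$ on $C([0,1])$.

\begin{remark}
\label{rem:constants}
Any $c$ and $M_0$ satisfying (H1) may be used below. We recall how the values
in \cite{FN} arise. By induction,
$g_\omega(x)=|\theta_\omega'(x)|=(B_{\nu-1}x+B_\nu)^{-2}$, where $B_{-1}=0$,
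$B_0=1$, and $B_j=\beta_jB_{j-1}+B_{j-2}$. This is largest when $x=a$ and all
$\beta_j=\gamma$, which gives $c$. Next put
\begin{equation*}
a_0=0,\quad b_0=1/\gamma,\quad a_{j+1}=\theta_\Gamma(b_j),\quad
b_{j+1}=\theta_\gamma(a_j).
\end{equation*}
By induction, $[a_j,b_j]$ contains $S$. It also contains $B_{j-1}/B_j$,
because $B_{j-1}/B_j=\theta_{\beta_j}(B_{j-2}/B_{j-1})$. Since
$|(\ln g_\omega)'(x)|=2/(x+B_\nu/B_{\nu-1})$, we may take
$M_0=2/(a+1/b_\nu)=2/(a+a_{\nu-1}+\gamma)$.
\end{remark}

\section{Bounds for $R(L_s)$ and the Hausdorff dimension}
\label{sec:main}

We keep the setting of Section~\ref{sec:cf}, with $\sigma$, $E$, and $G$ given
by \eqref{sigmaE} and \eqref{G}. The remaining constants in the theorem of
Falk and Nussbaum are
\begin{equation*}
H=\frac{\mu G}{\sigma\sin^2\alpha},\qquad
\kappa_1=2\eta\kappa,\qquad
\eta=\begin{cases}1/2,& r\text{ even},\\
(1+\tan\alpha)/2,& r\text{ odd}.\end{cases}
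\end{equation*}
Their theorem consists of parts (i) and (ii) of the following result.

\begin{thm}
\label{thm:main}
Let $r\ge2$, $s>0$, and $\kappa_1<\kappa_2<1$. Put
\begin{equation*}
M=\frac{4s}{(a+a_{\nu-1}+\gamma)(\kappa_2-\kappa_1)},\qquad u=M\eta h,
\end{equation*}
and suppose that $h$ is so small that
\begin{equation}
\label{hyp}
\psi ue^u<1,\qquad
\frac{\kappa_1e^u}{1-\psi ue^u}<\kappa_2-\frac{sM_0}{M}.
\end{equation}
Then the following hold.
\begin{enumerate}
\item[(i)] $\bL_{s,\nu}(K_M\setminus\{0\})\subset
K_{\kappa_2M}\setminus\{0\}$.
\item[(ii)] $\lambda_s^\nu(1-Hh^r)\le R(\bL_{s,\nu})\le\lambda_s^\nu(1+Hh^r)$.
Equivalently, when $Hh^r<1$,
\begin{equation*}
\Big[\frac{R(\bL_{s,\nu})}{1+Hh^r}\Big]^{1/\nu}\le\lambda_s\le
\Big[\frac{R(\bL_{s,\nu})}{1-Hh^r}\Big]^{1/\nu}.
\end{equation*}
\item[(iii)] Part (ii) remains true with $Hh^r$ replaced by
\begin{equation*}
\Big(1+\frac{2\mu\psi}{1-\sqrt\kappa}\Big)Gh^{r+1}.
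\end{equation*}
\end{enumerate}
\end{thm}

\begin{proof}
Since $\eta\ge1/2$, we have $\kappa\le\kappa_1$ and
$\psi Mh/2\le\psi ue^u<1$. So \eqref{hyp} gives $\Phi(M)<\kappa_2M$. Thus $M$
is admissible, and (i) follows from Lemma~\ref{lem:step}.

Let $N\ge2\sigma$ be any admissible number. Since $N-\sigma\ge N/2$ and
$\coth z\le1+1/z$ for $z>0$, Theorem~\ref{thm:general} and Lemma~\ref{lem:cf}
give
\begin{equation}
\label{anyN}
|R(\bL_{s,\nu})-\lambda_s^\nu|
\le\Big(1+\frac{4\mu}{Nh}\Big)Gh^{r+1}\lambda_s^\nu .
\end{equation}
Because $a_{\nu-1}\le a$, we have $M\ge4s/\chi=2\sigma$, so we may take $N=M$.
Using $\sigma h\le Mh/2<1/\psi<1\le\mu$ and $\sin^2\alpha\le1/4$, we get
\begin{equation*}
\Big(1+\frac{4\mu}{Mh}\Big)Gh^{r+1}
\le\frac{\sigma h+2\mu}{\sigma}\,Gh^r
\le\frac{3\mu G}{\sigma}\,h^r\le Hh^r,
\end{equation*}
which proves (ii).

For (iii), write $N=2(1-t)/(\psi h)$ with $0<t<1$. Then $N$ is admissible
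exactly when
\begin{equation*}
sM_0\psi h/2\le(1-t)(1-\kappa/t)=1+\kappa-(t+\kappa/t).
\end{equation*}
The right side is largest at $t=\sqrt\kappa$. Since $M$ is admissible, so is
$M_*=2(1-\sqrt\kappa)/(\psi h)$. Now take $N=\max(M,M_*)$ in \eqref{anyN}.
\end{proof}

Bounds for the dimension follow as in \cite{FN}. Let $\B\subset\N$, let the
hypotheses of the theorem hold at $s$, and let $\varepsilon(s)$ be either of
the error bounds in (ii) and (iii). If $R(\bL_{s,\nu})>1+\varepsilon(s)$, then
$\lambda_s>1$ and $s<s_*$. If $R(\bL_{s,\nu})<1-\varepsilon(s)$, then
$\lambda_s<1$ and $s>s_*$.

The remaining remarks compare these results with \cite{FN}. They are not
needed for Theorem~\ref{thm:main}.

\begin{remark}
The conditions \eqref{hyp} are the ones that define the threshold
$\mathfrak h_0$ in \cite{FN}. There it is also assumed that $s\le3/2$ and
$h\le\min(\mathfrak h_1,0.2)$, in order to make $M$ exceed an auxiliary
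constant $M_2$, and the proof uses a lower bound for the gaps between the
components of $\hat S$. None of this is required here. The statement in
\cite{FN} nominally allows $s=0$, where $M=0$ and \eqref{hyp} is undefined. In
that case $\sigma=G=0$ and every small positive number is admissible, so
Theorem~\ref{thm:general} gives $R(\bL_{0,\nu})=\lambda_0^\nu$.
\end{remark}

\begin{remark}
The results of \cite{FN} for general systems are also covered. The cone
inclusion of their Theorem~5.6 follows from Lemma~\ref{lem:step} just as (i)
did. In their Theorem~6.4, one is given bounds on the eigenfunction which say
that (H3) holds with $f=v_s$, and $H$ is any constant larger than $G$, with
$h<1$. Invariance of $K_M$ is assumed in place of admissibility, and the
argument there requires distinct nodes to be at least $d=2\hm\sin^2\alpha$
apart. In that situation, replace $\hm$ by $d$ in \eqref{tau}. The computation
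in Lemma~\ref{lem:compare} then shows that $f\pm\tau F\in K_M$, so
\eqref{compare} and Theorem~\ref{thm:general} hold with this $\tau$. With
$t=Gh/H$, their hypothesis $M\ge M_2$ implies
\begin{equation*}
(M-\sigma)d/2\ge t/(1-t^2)\ge\operatorname{artanh}t .
\end{equation*}
Hence $\tau\ge t$ and $\varepsilon\le Hh^r$, which is their conclusion.
\end{remark}

\begin{remark}
To compute $R(\bL)$ by the power method, one wants to know that it is an
algebraically simple eigenvalue and that all other eigenvalues have smaller
modulus. This too follows from Lemma~\ref{lem:compare}, by the subtraction
device used in Chapter~1 of \cite{Bowen}.

Let $K=K_{\kappa_2M}$. By (i) and Brouwer's fixed point theorem,
$\bL w=\rho w$ for some $w\in K\setminus\{0\}$ and $\rho>0$. Put $A=\bL/\rho$,
and define $\tau$ by \eqref{tau} with $\kappa_2M$ in place of $\sigma$. Given
$F_0\in K\setminus\{0\}$, set
\begin{equation*}
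q_n=\min_T(F_n/w),\qquad F_{n+1}=A(F_n-\tau q_nw).
\end{equation*}
By Lemmas~\ref{lem:compare} and \ref{lem:step}, every $F_n$ lies in
$K\setminus\{0\}$, and
\begin{equation*}
A^nF_0=F_n+\tau(q_0+\dots+q_{n-1})w .
\end{equation*}
The left side is bounded, by \eqref{compare} with $f$ a multiple of $w$. Hence
$\sum q_n<\infty$. So $\min_TF_n\to0$, and then $F_n\to0$ because $F_n\in K$.
Thus $A^nF_0$ converges to a multiple of $w$. Since $K$ contains a
neighborhood of the constant vector $1$, it spans $\R^T$, and $A^n$ converges
to a matrix of rank one. This proves the claim, with $R(\bL)=\rho$.
\end{remark}

\begin{remark}
Section~9 of \cite{FN} verifies \eqref{hyp} for $\B=\{1,4,7\}$, $r=\nu=6$,
$s=0.518$, $h=0.001$, and $\mu=3.76$. For these data $\psi\approx1.99$,
$\kappa\approx0.365$, $\sigma\approx0.826$, and $G\approx3.3\times10^{-5}$.
The bound for the relative error is about $3.0\times10^{-21}$ in (ii) and
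about $1.3\times10^{-24}$ in (iii), for the same matrix.
\end{remark}

\end{document}
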